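\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newcommand{\cone}{\mathcal O}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Property A for warped cones over non-free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the warped cone over a Lipschitz action has property A if and only if the orbit equivalence relation on the Higson corona of the open cone is amenable. For piecewise projective actions the condition reduces to amenability of the orbit relation on the base, and for real-analytic actions it reduces to a condition on jets of curves. In general the topological dynamics of the base cannot decide the matter: we construct two topologically conjugate analytic actions such that one warped cone has property A and the other does not embed coarsely in Hilbert space.
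\end{abstract}

\noindent{\small\textbf{Keywords:} Coarse geometry, warped cone, property A, amenable equivalence relation, jets}
\bigskip

In this paper we determine which group actions have warped cones with property A. Let a finitely generated group $\Gamma$ act by Lipschitz homeomorphisms on a compact manifold or finite complex $Y$. Roe \cite[Theorem 3.4]{Roe} proved that $\cone_\Gamma Y$ has property A if the action is amenable, and he obtained a converse for dense subgroups of compact Lie groups. The converse was extended by Sawicki \cite{Saw1} to essentially free actions with an invariant measure, and by Sawicki and Wu \cite{SW} to all free actions. The latter paper also shows, by examples with a fixed point, that amenability of the action is not necessary in general. We shall replace Roe's sufficient condition by conditions that are necessary and sufficient, with no assumption on the stabilizers.

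The obvious candidate is amenability of the orbit equivalence relation on $Y$. It turns out to be always necessary, and to be sufficient for all piecewise projective actions, but not sufficient for analytic ones. In fact no invariant of topological conjugacy characterizes property A, although for free actions the results just quoted provide one. Sawicki \cite[Theorem 5.3]{Saw2} has shown that coarse embeddability is not a conjugacy invariant, using two invariant metrics on one compact $\Gamma$--space.

The first section fixes notation and recalls what we need about amenable equivalence relations. The second proves the criterion that holds for every Lipschitz action, namely amenability of the orbit relation on the Higson corona of the unwarped cone (Theorem~\ref{higson}). In the third section we treat piecewise projective actions (Theorem~\ref{pp}); the action of a mapping class group on Thurston's sphere is an example. In the fourth we characterize property A for real-analytic actions by means of the orbits in the jet bundles (Theorem~\ref{analytic}). That characterization includes a uniformity condition, which we can remove in the algebraic setting of Corollary~\ref{alg} but not in general. The last section contains the conjugate pair of actions (Theorem~\ref{conj}). It also shows that in Theorem~\ref{analytic} one can neither bound the order of the jets nor replace `analytic' by `smooth'.

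\section{Warped cones and orbit amenability}

Throughout, $Y$ is a compact manifold or a finite simplicial complex, embedded smoothly or piecewise linearly in $\R^N$. The group $\Gamma$ has a finite symmetric generating set $S$ and acts on $Y$ by Lipschitz homeomorphisms. The open cone
\[ X=\{(t,ty):t\ge0,\ y\in Y\}\subseteq V=\R^{N+1} \]
carries the Euclidean metric and the Lipschitz action $\gamma(t,ty)=(t,t\gamma y)$. We regard $t$ and $y$ as functions of $x\in X$. Metric notions on $X$ refer to the Euclidean metric unless we say otherwise.

\begin{Defn}[Roe]
The \emph{warped cone} $\cone_\Gamma Y$ is the set $X$ with the largest metric $d_\Gamma$ such that $d_\Gamma(x,x')\le|x-x'|$, and $d_\Gamma(x,sx)\le1$ for $s\in S$.
\end{Defn}

This is a proper metric space of bounded geometry \cite[1.7, 1.10]{Roe}. By \cite[1.6]{Roe}, two points at warped distance less than $r$ are joined by at most $2r+1$ steps, each of which is either a generator or a Euclidean jump of length at most $r$. Hence for each $r$ there are a finite set $F\subseteq\Gamma$ and a number $R$ such that, for all $x$,
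\begin{equation}\label{balls}
\{x':d_\Gamma(x,x')<r\}\subseteq\bigcup_{\gamma\in F}B(\gamma x;R).
\end{equation}

Fix a maximal $1$--separated set $Q\subseteq X$. A map $g\colon X\to\Prob(Q)$ is \emph{uniformly localized} if each $g_x$ is supported in a warped ball of fixed radius about $x$. Using the $\ell^1$ norm, put
\[ \operatorname{var}_r(g)(x)=\sup_{|x-x'|\le r}\|g_x-g_{x'}\|+\sum_{s\in S}\|g_{sx}-g_x\|. \]
Then $\cone_\Gamma Y$ has \emph{property A} if and only if for all $r,\epsilon>0$ there is a uniformly localized $g$ with $\operatorname{var}_r(g)\le\epsilon$ everywhere. (Continuity of $g$ is immaterial, by \cite[Lemma 2.2]{Roe}.)

We also fix maps $f^n\colon X\to\Prob(Q)$ such that $f^n_x$ is supported in $B(x;Cn)$, for a constant $C$, and
\begin{equation}\label{fn}
\|f^n_x-f^n_{x'}\|\le|x-x'|/n.
\end{equation}
For instance, take normalized Lebesgue measure on the cube with centre $x$ and side $2(N+1)n$, and push it to $Q$ by a Borel nearest point map.

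For $\mu\in\ell^1(\Gamma)$ let $\mu\gamma$ be the image of $\mu$ under right multiplication by $\gamma$. For a subgroup $K$ let $\|\mu\|_K$ be the norm of the image of $\mu$ in $\ell^1(\Gamma/K)$. This decreases as $K$ increases, and $\|\mu\gamma\|_K=\|\mu\|_{\gamma K\gamma^{-1}}$.

\begin{Defn}
Let $Z$ be a measurable $\Gamma$--space. A \emph{field} on $Z$ is a family of subgroups $K_z\le\Gamma$ such that $K_{\gamma z}=\gamma K_z\gamma^{-1}$ and the sets $\{z:\gamma\in K_z\}$ are measurable. A \emph{weight} is a measurable map $\mu\colon Z\to\Prob(F)$, where $F\subseteq\Gamma$ is finite. Its \emph{defect} modulo $K$ is
\[ \Delta^K_\mu(z)=\sum_{s\in S}\|\mu_{sz}s-\mu_z\|_{K_z}. \]
We write $\Delta_\mu$ when $K$ is the field of stabilizers $\Gamma_z$.
\end{Defn}

The defect is at most $2|S|$. It depends on $K_z$ only through its intersection with the finite set $F^*=\{\gamma^{-1}\gamma':\gamma,\gamma'\in F\cup FS\}$. From now on a \emph{measure} is a Borel probability measure, assumed Radon if the space is compact Hausdorff.

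\begin{Defn}
A standard Borel or compact Hausdorff $\Gamma$--space $Z$ is \emph{orbit amenable} if $\inf_\mu\int\Delta_\mu\,dm=0$ for every measure $m$ on $Z$, the infimum being over all weights. The orbits in $Z$ \emph{have property A uniformly} if for each $\epsilon>0$ there are a finite set $F$ and a map $\mu\colon Z\to\Prob(F)$, not necessarily measurable, with $\Delta_\mu\le\epsilon$ everywhere.
\end{Defn}

The second notion concerns only the family of Schreier graphs; see Elek \cite{Elek} for related uniform conditions. For standard $Z$, the first says that the orbit equivalence relation is amenable with respect to every quasi-invariant measure. We call such a relation \emph{amenable}. By \cite{CFW}, it is the same to be hyperfinite off a null set for every measure. We need the following known facts.

\begin{Prop}\label{facts}\leavevmode
\begin{enumerate}
\item Amenability of countable Borel equivalence relations passes to increasing unions. It pulls back along Borel maps that send each class injectively into a class. In particular, orbit amenability of a standard Borel space passes to subgroups.
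\item An action on a compact metrizable space is amenable if and only if it is orbit amenable and all its stabilizers are amenable.
\item If the fibres of an invariant Borel map $Z\to W$ of standard Borel spaces are orbit amenable, then so is $Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
For increasing unions see \cite{KM}; for the rest of (i), pull back finite subrelations. Part (ii) combines \cite{AEG} with \cite[Theorem 3.3.7]{AR}.

For (iii), enumerate the weights that take finitely many rational values, on sets from a countable algebra generating the Borel sets. They are $L^1$--dense for every measure. Disintegrate $m$ over $W$, and on each fibre use the first weight in the list whose defect has integral less than $\epsilon$. On the small set of fibres for which this weight occurs very late, use $\delta_e$ instead.
\end{proof}

\section{Property A for general actions}

Let $\Omega$ be the compact $\Gamma$--space of all ultrafilters on the \emph{set} $X$. Every bounded function on $X$ extends continuously to $\Omega$, and we use the same name for the extension. Let $\Omega_\infty$ consist of the ultrafilters that contain no bounded set. For $p\in\Omega_\infty$ write $\bar p=\lim_py\in Y$.

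Put $\ell_\gamma(x)=|\gamma x-x|$. Since the action is Lipschitz,
\begin{equation}\label{ell}
\ell_{\gamma\gamma'}\le\ell_\gamma+C\ell_{\gamma'},\qquad \ell_{\gamma^{-1}}\asymp\ell_\gamma,\qquad \ell_{\gamma\gamma'\gamma^{-1}}(\gamma x)\asymp\ell_{\gamma'}(x),
\end{equation}
with constants depending only on $\gamma$. So the \emph{asymptotic stabilizers}
\[ H_p=\{\gamma\in\Gamma:\lim\nolimits_p\ell_\gamma<\infty\} \]
form a field on $\Omega$. Two elements $\gamma,\gamma'$ lie in the same left coset of $H_p$ exactly when $\lim_p|\gamma x-\gamma'x|<\infty$. Outside $\Omega_\infty$ we have $H_p=\Gamma$, and any field that we define only on $\Omega_\infty$ is understood to be $\Gamma$ elsewhere.

We begin with a necessary condition. For free actions, the passage from property A to probability measures on $\Gamma$ is due to Sawicki and Wu \cite{SW}.

\begin{Prop}\label{nec}
If $\cone_\Gamma Y$ has property A, then for each $\epsilon>0$ there is a Lipschitz weight $\mu$ on $X$ such that $\Delta^H_\mu\le\epsilon$ on all of $\Omega$.
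\end{Prop}

\begin{proof}
Start from a uniformly localized map of sufficiently small variation and average it against $f^1_x$. This gives a uniformly localized Lipschitz map $g$ with $\sum_s\|g_{sx}-g_x\|\le\epsilon$. By (\ref{balls}), $g_x$ is supported in $\bigcup_{\gamma\in F}B(\gamma x;R)$ for some $F$ and $R$. For $\gamma\in F$ put
\[ w_\gamma(x,z)=\max(0,R+1-|z-\gamma x|),\qquad
\mu_x(\gamma)=\sum_{z\in Q}\frac{g_x(z)\,w_\gamma(x,z)}{\max\bigl(1,\sum_{\gamma'\in F}w_{\gamma'}(x,z)\bigr)}. \]
This is a Lipschitz weight.

Fix $p$ and $s$. For a coset $D$ of $H_p$, let $U_D(x)$ be the union of the balls $B(\gamma x;R+1)$ with $\gamma\in D\cap(F\cup Fs)$. For all $x$ in some member of $p$ the sets $U_D(x)$ are pairwise disjoint. For such $x$ we have $\mu_x(D)=g_x(U_D(x))$ and $(\mu_{sx}s)(D)=g_{sx}(U_D(x))$. Therefore $\|\mu_{sx}s-\mu_x\|_{H_p}\le\|g_{sx}-g_x\|$. Sum over $s$ and take the limit along $p$.
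\end{proof}

\begin{Lemma}\label{test}
Suppose that $\cone_\Gamma Y$ has property A. Let $Z$ be a standard Borel $\Gamma$--space with Borel maps $x_n\colon Z\to X$ such that, pointwise,
\[ |x_n(\gamma z)-\gamma x_n(z)|\to0,\qquad |x_n(z)-x_n(z')|\to\infty\quad\text{for }z\ne z'. \]
Then $Z$ is orbit amenable, and its orbits have property A uniformly, with sets $F$ that do not depend on $Z$. In particular this holds for $Z=Y$.
\end{Lemma}

\begin{proof}
Take $\mu$ from Proposition~\ref{nec} and put $\mu^n_z=\mu_{x_n(z)}$. Let $\omega$ be a free ultrafilter on $\mathbb N$, and let $p$ be its image under $n\mapsto x_n(z)$. Then $H_p=\Gamma_z$. Since $\mu$ is Lipschitz, $\lim_\omega\mu^n_{\gamma z}=\mu_{\gamma p}$ for all $\gamma$. So the map $z\mapsto\lim_\omega\mu^n_z$ has defect at most $\epsilon$ everywhere. As $\omega$ is arbitrary, we also have $\limsup_n\Delta_{\mu^n}\le\epsilon$ pointwise, and orbit amenability follows from Fatou's lemma. For $Z=Y$ take $x_n(y)=(n,ny)$.
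\end{proof}

Together with Roe's theorem and Proposition~\ref{facts}(ii), this gives:

\begin{Cor}
The action on $Y$ is amenable if and only if $\cone_\Gamma Y$ has property A and all stabilizers are amenable.\qed
\end{Cor}

For sufficient conditions we need functions on $\Omega$ that do not notice bounded Euclidean perturbations.

\begin{Defn}
Consider the pointwise limits on $\Omega$ of uniformly bounded sequences of functions on $X$ whose Lipschitz constants tend to zero. They generate a $\Gamma$--invariant $\sigma$--algebra of Borel sets. Sets, maps, weights and fields that are measurable for it are called \emph{slow}. A slow field $K$ is \emph{co-amenable} if, for every measure $m$ on $\Omega$, the infimum of $\int\Delta^K_\mu\,dm$ over slow weights $\mu$ is zero.
\end{Defn}

\begin{Lemma}\label{slow}\leavevmode
\begin{enumerate}
\item Let $u$ be a Lipschitz map from $X$ to a Euclidean space. Put $\hat u(p)=\lim_pu/|u|$ if $\lim_p|u|=\infty$, and $\hat u(p)=0$ otherwise. Then $\hat u$ is slow. In particular $\Omega_\infty$, $H$ and the map $p\mapsto\bar p$ are slow.
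\item For any measure $m$, a slow weight is a limit in $L^1(m)$ of weights on $X$ whose Lipschitz constants tend to zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), $\hat u$ is the pointwise limit of $u/\max(|u|,n)$. For (ii), the $L^1$--limits of bounded functions with Lipschitz constants tending to zero form a closed vector sublattice of $L^1(m)$. It contains the constants and the generators of our $\sigma$--algebra, so it contains all bounded slow functions. Approximate each coordinate of the weight, and compose with a Lipschitz retraction $\R^F\to\Prob(F)$.
\end{proof}

The next proof combines Roe's convolution \cite[Section 3]{Roe} with a duality argument, of the kind familiar from \cite[Theorem 3.3.7]{AR} and from the measured forms of property A in \cite{BNSWW,Elek}.

\begin{Prop}\label{suff}
If $\cone_\Gamma Y$ does not have property A, there are $\epsilon>0$ and finitely supported measures $m_i$ on $X$ such that
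\[ \int\Delta^H_\mu\,dm\ge\epsilon \]
for every weak-$*$ cluster point $m$ of $(m_i)$ on $\Omega$ and every slow weight $\mu$. Consequently, if $H$ contains a co-amenable field, then $\cone_\Gamma Y$ has property A.
\end{Prop}

\begin{proof}
There are $r,\epsilon>0$ such that $\operatorname{var}_r(g)$ exceeds $\epsilon$ somewhere for each uniformly localized $g$. Let $\mathcal G_i$ be the set of maps localized in warped balls of radius $i$. It is a product of finite-dimensional simplices, so it is compact and convex. Each function $g\mapsto\operatorname{var}_r(g)(x)$ is convex and lower semicontinuous on it. By compactness there is a finite set $E\subseteq X$ with $\max_E\operatorname{var}_r(g)>\epsilon$ for all $g\in\mathcal G_i$. Separation of convex sets in $\R^E$ gives a measure $m_i$ on $E$ with $\int\operatorname{var}_r(g)\,dm_i\ge\epsilon$ for all $g\in\mathcal G_i$. A cluster point $m$ then satisfies this inequality for every uniformly localized $g$.

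Let $\mu$ be an $\eta$--Lipschitz weight on $X$, and put $g^n_x=\sum_\gamma\mu_x(\gamma)f^n_{\gamma x}$. This map is uniformly localized and $(\eta+O(1/n))$--Lipschitz, and
\[ g^n_{sx}-g^n_x=\sum_\gamma(\mu_{sx}s-\mu_x)(\gamma)\,f^n_{\gamma x}. \]
If $\gamma H_p=\gamma'H_p$, then $\lim_p\|f^n_{\gamma x}-f^n_{\gamma'x}\|\to0$ as $n\to\infty$, by (\ref{fn}). Grouping the terms by cosets, we find that
\[ \limsup_n\operatorname{var}_r(g^n)(p)\le r\eta+\Delta^H_\mu(p). \]
Fatou's lemma gives $\epsilon\le r\eta+\int\Delta^H_\mu\,dm$. Now apply Lemma~\ref{slow}(ii) to the average of $m$ and its translates by $S$.
\end{proof}

A bounded continuous function $\phi$ on $X$ is a \emph{Higson function} if $\phi(x)-\phi(x')\to0$ whenever $x\to\infty$ with $|x-x'|$ bounded. These functions define a compactification $X\cup\nu X$, whose boundary $\nu X$ is the \emph{Higson corona}. It is built from the Euclidean metric alone, and $\Gamma$ acts on it. Taking limits gives a continuous equivariant surjection $\pi\colon\Omega_\infty\to\nu X$, and $H_p\subseteq\Gamma_{\pi(p)}$.

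\begin{Thm}\label{higson}
The warped cone $\cone_\Gamma Y$ has property A if and only if the Higson corona $\nu X$ of the open cone is orbit amenable.
\end{Thm}

Since $\nu X$ maps equivariantly to $Y$, this contains Roe's theorem.

\begin{proof}
Suppose that property A holds. Let $m$ be a measure on $\nu X$, and take $\epsilon$ and $\mu\colon X\to\Prob(F)$ as in Proposition~\ref{nec}. For each $\gamma\in F^*$ choose a compact set $C_\gamma\subseteq\nu X$ on which $\gamma$ has no fixed point. By regularity we can arrange that, for $\xi$ outside a set of measure $\epsilon$, each $\gamma\in F^*$ either fixes $\xi$ or has $\xi\in C_\gamma$. Let $U_\gamma$ be a closed neighbourhood of $C_\gamma$ in $X\cup\nu X$ that contains no point of $\nu X$ fixed by $\gamma$. Since $H_p\subseteq\Gamma_{\pi(p)}$, the function $\ell_\gamma$ tends to infinity at infinity in $U_\gamma\cap X$. Choose a positive decreasing function $\lambda(t)\to0$ on $[0,\infty)$ such that $\lambda(t)\ell_\gamma(x)$ still tends to infinity there, for every $\gamma\in F^*$. Put
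\[ \theta(t)=\int_0^t\lambda,\qquad\Theta(t,ty)=(\theta(t),\theta(t)y). \]
The map $\Theta$ is equivariant. Since $\lambda(t)$ and $\theta(t)/t$ tend to zero, the coordinates of $\mu\circ\Theta$ are Higson functions. They define a weight $\mu'$ on $\nu X$.

Let $\xi=\pi(p)$ lie outside the exceptional set, and put $q=\Theta(p)$. As $\ell_\gamma(\Theta x)\ge\lambda(t)\ell_\gamma(x)$, we have $H_q\cap F^*\subseteq\Gamma_\xi$. Hence $\Delta_{\mu'}(\xi)\le\Delta^H_\mu(q)\le\epsilon$, and $\int\Delta_{\mu'}\,dm\le(1+2|S|)\epsilon$.

Conversely, suppose that $\nu X$ is orbit amenable but property A fails. Take $\epsilon$ and $(m_i)$ from Proposition~\ref{suff}. Pass to a subsequence along which $m_i\{\ell_\gamma\le j\}$ converges for all $\gamma\in\Gamma$ and $j\in\mathbb N$, and let $m$ be a cluster point. We claim that
\begin{equation}\label{same}
H_p=\Gamma_{\pi(p)}\quad\text{for $m$--almost every }p\in\Omega_\infty.
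\end{equation}
Fix $\gamma$, write $\ell=\ell_\gamma$, and put
\[ a=\lim_j\lim_im_i\{\ell\le j\}=m\{p:\gamma\in H_p\}. \]
Choose $R_i\to\infty$ with $m_i\{\ell\le R_i\}\to a$, and let
\[ A=\bigcup_i\{x\in\operatorname{supp}m_i:\ell(x)>R_i\}. \]
For each $j$ the set $A\cap\{\ell\le j\}$ is finite, and the ultrafilters containing $A\cap\{\ell>j\}$ have measure at least $1-a$. So almost every $p$ with $\gamma\notin H_p$ contains $A$. We must show that $\gamma$ moves $\pi(p)$ for such $p$.

Let $M$ be a large integer and put $k(x)=\lfloor\log_2\ell(x)\rfloor$. Colour $x\in A$ by $k(x)$ modulo $M$, together with the integer parts of the coordinates of $M2^{-k(x)}x$ modulo $M^2$. Suppose that $x,x'$ have the same colour and that $|x-\gamma x'|\le c\,\ell(x')$, where $c>0$ is small. The function $\ell$ is Lipschitz and $\ell(\gamma x')\asymp\ell(x')$. So $\ell(x)\asymp\ell(x')$, which forces $k(x)=k(x')=k$, say. Moreover $2^{k-1}\le|x-x'|\le2^{k+2}$. The upper bound forces the integer parts to be equal, and this contradicts the lower bound.

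Thus the colour class $A'$ that belongs to $p$ satisfies $|x-\gamma x'|>c\,\ell(x')$ for all $x,x'\in A'$. The sublevel sets of $\ell$ in $A'$ are finite, so $\dist(\cdot,A')+\dist(\cdot,\gamma A')$ tends to infinity at infinity. Hence
\[ \frac{\dist(\cdot,A')}{1+\dist(\cdot,A')+\dist(\cdot,\gamma A')} \]
is a Higson function. It is $0$ at $p$ and $1$ at $\gamma p$, which proves (\ref{same}).

By orbit amenability there is a weight $\mu$ on $\nu X$ with $\int_{\Omega_\infty}\Delta_\mu\circ\pi\,dm<\epsilon$, and by approximation we may take it continuous. A Higson function $\phi$ agrees on $\Omega_\infty$ with each of the $(1/n)$--Lipschitz functions $\inf_{x'}(\phi(x')+|x-x'|/n)$, and these decrease with $n$. So $\mu\circ\pi$, extended by $\delta_e$ outside $\Omega_\infty$, is a slow weight. In view of (\ref{same}), this contradicts Proposition~\ref{suff}.
\end{proof}

\section{Warped cones over piecewise projective actions}

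To obtain criteria that can be checked on finite-dimensional spaces, we descend from the constant field $\Gamma$ to the field $H$ in steps. Two lemmas supply the individual step. The first is a version of the fact that amenability is preserved by extensions.

\begin{Lemma}\label{step}
Let $K'\subseteq K$ be slow fields, with $K$ co-amenable. For a finite set $T\subseteq\Gamma$ put $\Omega_T=\{q:T\subseteq K_q\}$. Suppose that for each $T$ and each measure $m$ on $\Omega_T$ there are slow weights $\lambda$ on $\Omega_T$ for which
\begin{equation}\label{rel}
\int\sum_{k\in T}\|\lambda_{kq}k-\lambda_q\|_{K'_q}\,dm(q)
\end{equation}
is arbitrarily small. Then $K'$ is co-amenable.
\end{Lemma}

\begin{proof}
Given a measure $m$ on $\Omega$ and $\epsilon>0$, choose a slow weight $\mu\colon\Omega\to\Prob(F)$ with $\int\Delta^K_\mu\,dm<\epsilon$. Put $T_0=FSF^{-1}$. The sets $\{q:K_q\cap T_0=T\}$, for $T\subseteq T_0$, partition $\Omega$. Each is invariant under the corresponding group $\langle T\rangle$, because $K_{kq}=K_q$ for $k\in K_q$. Working on each separately, we obtain a slow weight $\lambda$ on $\Omega$ such that the function
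\[ E(q)=\sum_{k\in K_q\cap T_0}\|\lambda_{kq}k-\lambda_q\|_{K'_q} \]
satisfies $\sum_{\gamma\in F}\int E(\gamma p)\,dm(p)<\epsilon$. Define a slow weight by
\[ \mu'_p=\sum_\gamma\mu_p(\gamma)\,\lambda_{\gamma p}\gamma,\qquad\text{so that}\qquad\mu'_{sp}s=\sum_\gamma(\mu_{sp}s)(\gamma)\,\lambda_{\gamma p}\gamma. \]
If $\gamma\in F$ and $\gamma'\in Fs$ lie in the same coset of $K_p$, then $\gamma'=k\gamma$ with $k\in K_{\gamma p}\cap T_0$. Hence $\|\lambda_{\gamma'p}\gamma'-\lambda_{\gamma p}\gamma\|_{K'_p}\le E(\gamma p)$. Matching the masses of $\mu_p$ and $\mu_{sp}s$ as far as possible within each coset gives
\[ \Delta^{K'}_{\mu'}(p)\le\Delta^K_\mu(p)+|S|\sum_{\gamma\in F}E(\gamma p). \qedhere \]
\end{proof}

The second lemma uses the standard device of averaging over a commuting amenable group (compare \cite[Section 4.3]{Zim}). Let $G$ be the solvable group of homotheties $v\mapsto\kappa v+w$ of $V$, where $\kappa>0$.

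\begin{Lemma}\label{descent}
Let $\Lambda=\langle T\rangle$ and let $\Omega'\subseteq\Omega_T$ be slow and $\Lambda$--invariant. Let $Z$ be an orbit amenable standard Borel $\Lambda$--space with a commuting Borel action of $G$. Suppose that $b\colon\Omega'\to Z$ is a slow map such that $\Lambda_{b(q)}\subseteq K'_q$ and
\[ k\,b(q)=\beta(k,q)\,b(kq)\qquad(k\in T), \]
where $\beta(k,\cdot)\colon\Omega'\to G$ is Borel. Then for each measure $m$ on $\Omega'$ there are slow weights on $\Omega'$ that make \textup{(\ref{rel})} arbitrarily small.
\end{Lemma}

\begin{proof}
Since $G$ is amenable, it has a probability measure $\phi$ with
\[ \sum_{k\in T}\int\|\phi\,\beta(k,q)^{-1}-\phi\|\,dm(q)<\epsilon. \]
Push $\phi\times m$ to $Z$ by $(a,q)\mapsto a\,b(q)$. Choose a weight $\mu$ on $Z$ whose defect, for the generating set $T$ of $\Lambda$, has integral less than $\epsilon$ for this measure. Put $\lambda_q=\int\mu_{a\,b(q)}\,d\phi(a)$. This is a Borel function of $b(q)$, so it is slow. The two actions commute, so $\lambda_{kq}$ differs from $\int\mu_{ka\,b(q)}\,d\phi(a)$ by at most $\|\phi\,\beta(k,q)^{-1}-\phi\|$. For the same reason all the points $a\,b(q)$ have stabilizer $\Lambda_{b(q)}$. Hence (\ref{rel}) is less than $2\epsilon$.
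\end{proof}

Here is a first application. Let $\Gamma^0_y$ be the group of elements that fix a neighbourhood of $y$ pointwise.

\begin{Cor}
Suppose that all the groups of germs $\Gamma_y/\Gamma^0_y$ are amenable. Then $\cone_\Gamma Y$ has property A if and only if $Y$ is orbit amenable.
\end{Cor}

\begin{proof}
Necessity is Lemma~\ref{test}. If $Y$ is orbit amenable, then $K_p=\Gamma_{\bar p}$ is a co-amenable field. Apply Lemma~\ref{step} with $K'_p=\Gamma^0_{\bar p}$. For $\lambda_q$ take the first finitely supported rational measure on $\langle T\rangle$, in a fixed enumeration, that is $\epsilon$--invariant under $T$ modulo $K'_q$. Replace it by $\delta_e$ on the small set where it occurs very late. Thus $K'$ is co-amenable. Since $K'\subseteq H$, Proposition~\ref{suff} applies.
\end{proof}

\begin{Defn}
An action on a finite complex $Y$ is \emph{piecewise projective} if, for each $\gamma$, the cone $X$ is a finite union of closed convex polyhedral cones $P$, each provided with a matrix $A\in GL(V)$ such that $\gamma x$ is a positive multiple of $Ax$ for $x\in P$.
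\end{Defn}

This includes all piecewise linear actions and, after triangulation, the actions of linear groups on spheres and real projective spaces. The groups of germs need not be amenable.

\begin{Thm}\label{pp}
The warped cone over a piecewise projective action on $Y$ has property A if and only if $Y$ is orbit amenable.
\end{Thm}

\begin{proof}
By Lemma~\ref{test} we need only prove sufficiency, so let $Y$ be orbit amenable. Write $[x]\in Y$ for the direction of a nonzero $x\in X$, and $t$ for the first coordinate of $V$.

\emph{Polynomial curves.} Let $Z_i$ be the set of tuples $z=(v_1,\dots,v_i)\in V^i$ such that $t(v_1)=1$ and $z(\tau)=\sum_j\tau^{j-1}v_j$ lies in $X$ for all small $\tau>0$. Given $\gamma$, one of its cones $P$ contains $z(\tau)$ for all small $\tau$. Using the corresponding matrix, put $\gamma z=Az/t(Av_1)$. A matrix has only finitely many eigenvalues, so:
\begin{itemize}
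\item[$(*)$] if $z(\tau)$ is an eigenvector of a matrix for infinitely many $\tau$, then all the $v_j$ lie in one eigenspace.
\end{itemize}
It follows that $\gamma z$ does not depend on the choice of $P$, and that we have defined a Borel action of $\Gamma$ on $Z_i$. It also follows that, for distinct $z,z'$ in one orbit, $[z(\tau)]=[z'(\tau)]$ holds for only finitely many $\tau$.

We claim that $Z_i$ is orbit amenable. Let $E_n$ be the equivalence relation which, apart from the diagonal, relates $z$ to $\gamma z$ whenever $\gamma[z(\tau)]$ and $[(\gamma z)(\tau)]$ are defined and equal for all $0<\tau\le1/n$. The $E_n$ increase to the orbit relation. For a given measure, Fubini's theorem provides $\tau\le1/n$ such that $z\mapsto[z(\tau)]$ maps almost every nontrivial $E_n$--class injectively into an orbit of $Y$. The claim follows from Proposition~\ref{facts}(i).

\emph{Rational flags.} Choose a countable subfield of $\R$, algebraically closed in $\R$, over which all the cones $P$ and matrices $A$ are defined. Call objects defined over it \emph{rational}. Let $W_j=W_j(z)$ be the smallest rational subspace containing $v_1,\dots,v_j$. Write $z\sim z'$ if $v'_1=v_1$ and, for $j\ge2$, the vector $v'_j$ is a positive multiple of $v_j$ modulo $W_{j-1}$.

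For a rational linear form $f$, the first nonzero number among the $f(v_j)$ occurs at the first $j$ such that $f$ does not vanish on $W_j$. Its sign depends only on the equivalence class of $z$. So the curves of equivalent tuples lie, for small $\tau$, in the same rational cones. In particular $Z_i$ is a union of classes, and $\gamma$ acts on a whole class through one matrix $A$. The real eigenspaces of $A$ are rational, so $\gamma z=z$ exactly when $A$ is scalar on $W_i$. Hence equivalent tuples have the same stabilizer.

We now expand $p\in\Omega_\infty$ in successive directions, as in Goze's decomposition of a nonstandard vector. Put $v_1=(1,\bar p)$. Inductively put $v_j=\hat u(p)$, where $u$ is the orthogonal projection onto $W_{j-1}^\perp$. There are only countably many rational subspaces, so $z^i(p)=(v_1,\dots,v_i)$ is a slow function of $p$. The $W_j$ increase strictly until $v_j=0$. Therefore
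\begin{equation}\label{near}
\lim\nolimits_p\dist(x,W_{N+1})<\infty.
\end{equation}

Let $P$ be a rational cone belonging to $p$, and let $f$ be a rational form with $f\ge0$ on $P$. If $f(v_j)$ is the first nonzero value, then $f$ vanishes on $W_{j-1}$. So $f(v_j)$ is a limit of positive multiples of $f(x)$, and it is positive. Thus the curve of $z^i(p)$ lies in $P$ for small $\tau$, and $z^i(p)\in Z_i$. If $P$ is one of the cones of $\gamma$, then
\begin{equation}\label{form}
\gamma x=\frac{t(x)}{t(Ax)}\,Ax\qquad(x\in P,\ x\neq0),
\end{equation}
and the scalar factor lies between two positive constants. Induction on $j$ now shows that $W_j(z^i(\gamma p))=AW_j(z^i(p))$ and that $z^i(\gamma p)\sim\gamma z^i(p)$.

The stabilizers $K^i_p$ of $z^i(p)$ therefore form a decreasing sequence of slow fields. If $\gamma\in K^{N+1}_p$, then $A$ is a nonzero scalar on $W_{N+1}$, and (\ref{near}) and (\ref{form}) give $\gamma\in H_p$. By Proposition~\ref{suff}, it remains to show that each $K^i$ is co-amenable.

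\emph{The induction.} The field $K^1_p=\Gamma_{\bar p}$ is co-amenable by hypothesis. For $i\ge2$ we apply Lemmas~\ref{step} and~\ref{descent} to $K^i\subseteq K^{i-1}$, with $\Omega'=\Omega_T\cap\Omega_\infty$; elsewhere (\ref{rel}) vanishes. Let $Z\subseteq Z_i$ consist of the tuples whose first $i-1$ entries form a tuple fixed by $\Lambda$, and put $b=z^i$. Let the homothety $v\mapsto\kappa v+w$ act on $Z$ by sending $v_i$ to $\kappa v_i+\operatorname{pr}_{W_{i-1}}w$, where $\operatorname{pr}$ is orthogonal projection. This preserves equivalence classes. It commutes with $\Lambda$, because each $k\in\Lambda$ acts on a class by a matrix that is the identity on $W_{i-1}$.

For $q\in\Omega'$ and $k\in\Lambda$ we have $z^{i-1}(kq)\sim z^{i-1}(q)$. In both tuples each $v_j$ with $j\ge2$ is zero or a unit vector orthogonal to $W_{j-1}$, so the tuples are equal. Hence $k\,b(q)$ and $b(kq)$ are equivalent and differ only in their last entry. They are related by an element $\beta(k,q)\in G$, which can be read off in a Borel way from the components of that entry in $W_{i-1}$ and $W_{i-1}^\perp$. The hypotheses of both lemmas hold.
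\end{proof}

\begin{Example}
The mapping class group of a closed orientable surface of genus at least two acts piecewise projectively on the sphere $Y$ of projective measured laminations \cite{PH}. The action is not amenable, since stabilizers of curves contain nonabelian free groups.

It is, however, orbit amenable. A measured lamination consists of weighted closed leaves and of minimal components filling subsurfaces $\Sigma_1,\dots,\Sigma_r$. There are countably many such configurations of curves and subsurfaces, so we may fix one and pass to a subgroup of finite index in its stabilizer. This subgroup acts through the product of the mapping class groups of the $\Sigma_j$. The laminations in question map equivariantly to the product of the boundaries of the curve complexes of the $\Sigma_j$. On that space the product group acts amenably for every quasi-invariant measure, by Kida \cite{Kida} and Hamenst\"adt \cite{Ham}. Theorem~\ref{pp} now shows that $\cone_\Gamma Y$ has property A.
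\end{Example}

\section{Warped cones over analytic actions}

In this section $Y$ is a closed real-analytic manifold, analytically embedded in $\R^N$ (see \cite{Mor}), and $\Gamma$ acts by analytic diffeomorphisms. Let $J^dY$ be the manifold of $d$--jets at $0$ of curves $\R\to Y$. Thus $J^0Y=Y$ and $J^1Y=TY$.

\begin{Thm}\label{analytic}
The warped cone $\cone_\Gamma Y$ has property A if and only if
\begin{enumerate}
\item every $J^dY$ is orbit amenable, and
\item the orbits in $\bigsqcup_dJ^dY$ have property A uniformly.
\end{enumerate}
\end{Thm}

Analyticity enters through two classical facts. The ring of germs of analytic functions at a point is Noetherian. Also, a point in the closure of a semianalytic set $E$ is the value at $0$ of an analytic curve that lies in $E$ for small $\tau>0$; this is the \emph{curve selection lemma} \cite{Loj}.

Put $L_\gamma=1+\ell_\gamma$. Call a slow field $K$ \emph{convex} if $\gamma\in K_p$ whenever $L_\gamma=O(L_k)$ along $p$ for some $k\in K_p$. Such a field contains $H$. Define its \emph{successor} by
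\[ K'_p=H_p\cup\{\gamma:L_\gamma=o(L_k)\text{ along $p$, for some }k\in K_p\}. \]
Any two positive functions are comparable along an ultrafilter. So (\ref{ell}) shows that $K'$ is again a convex field, and $K'\subseteq K$. It is slow by Lemma~\ref{slow}(i), applied to the maps $u=(\ell_\gamma,\ell_k)$.

\begin{Lemma}\label{noeth}
If $K'_p=K_p$ then $K_p=H_p$.
\end{Lemma}

\begin{proof}
We may assume that $p\in\Omega_\infty$. The coordinates of the maps $y\mapsto\gamma y-y$, for $\gamma\in K_p$, generate an ideal of germs at $\bar p$. Finitely many $\gamma$ suffice to generate it. Among these let $k$ have the largest $\ell_k$ along $p$. Then $L_\gamma=O(L_k)$ along $p$ for all $\gamma\in K_p$. So $k\in K'_p$ forces $k\in H_p$, and then $K_p=H_p$.
\end{proof}

\begin{Lemma}\label{succ}
Assume \textup{(i)}. The successor of a co-amenable convex field is co-amenable.
\end{Lemma}

\begin{proof}
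We check the hypothesis of Lemma~\ref{step}. Fix $T$, and put $\Lambda=\langle T\rangle$ and $\ell=\sum_{k\in T}\ell_k$. We divide $\Omega_T$ into three slow $\Lambda$--invariant parts.

On the part where $\Lambda\subseteq K'_q$, take $\lambda=\delta_e$. At every other point $\lim_q\ell=\infty$, and
\begin{equation}\label{small}
\text{if $k\in\Lambda$ and $\ell_k=o(\ell)$ along $q$, then }k\in K'_q.
\end{equation}
The second part consists of the remaining $q$ such that $\Lambda$ does not fix $\bar q$. There $\ell\asymp t$ along $q$, so $\Lambda_{\bar q}\subseteq K'_q$ by (\ref{small}). Lemma~\ref{descent} applies with $Z=Y$, $b(q)=\bar q$, and $G$ acting trivially.

On the third part $\Omega'$ the point $\bar q$ is fixed, and we magnify the action near it. Suppose that $y_n\to y_0$ in $Y$, that $r_n>0$ tends to zero, and that $(ky_n-y_n)/r_n\to c(k)$ for $k\in T$. Then $\Lambda$ fixes $y_0$, and $c(k)\in T_{y_0}Y$. Put $\alpha(k)v=Dk(v)+c(k)$ for $v\in T_{y_0}Y$. For points $y'_n\in Y$,
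\begin{equation}\label{magnify}
y'_n=y_n+r_nv+o(r_n)\quad\Longleftrightarrow\quad ky'_n=y_n+r_n\alpha(k)v+o(r_n).
\end{equation}
It follows that $\alpha$ extends to an affine action of $\Lambda$ on $T_{y_0}Y$, for which (\ref{magnify}) holds for all $k\in\Lambda$. Call $(y_0,\alpha)$ a \emph{tangent action}. The data $(y_0,c|_T)$ of the tangent actions form a closed subset of a Euclidean space. Conjugating $\alpha$ by a homothety of $T_{y_0}Y$ amounts to moving $y_n$ by $O(r_n)$ and rescaling $r_n$, so it gives another tangent action.

Let $Z$ be the space of triples $(y_0,\alpha,v)$, with $(y_0,\alpha)$ a tangent action and $v\in T_{y_0}Y$. The group $G$ acts on $T_{y_0}Y\subseteq\R^N\subseteq V$ by projecting translation parts orthogonally. We obtain commuting actions
\[ k(y_0,\alpha,v)=(y_0,\alpha,\alpha(k)v),\qquad a(y_0,\alpha,v)=(y_0,a\alpha a^{-1},av). \]

To show that $Z$ is orbit amenable it suffices, by Proposition~\ref{facts}(iii), to consider a single tangent action. The point $(y_0,0,c|_T)$ lies in the closure of the semianalytic set
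\[ \{(y,r,c'):r>0,\ ky-y=r\,c'(k)\text{ for }k\in T\}. \]
Select an analytic curve, and reparametrize it so that $r=\tau^d$ with $d\ge1$. Then $ky(\tau)=y(\tau)+\tau^dc(k)+o(\tau^d)$ for $k\in T$. Send $v\in T_{y_0}Y$ to the $d$--jet of a curve in $Y$ of the form $y(\tau)+\tau^dv+o(\tau^d)$. This is a continuous injection $T_{y_0}Y\to J^dY$, and it is $\Lambda$--equivariant by (\ref{magnify}). So $\alpha$ is orbit amenable, by (i) and Proposition~\ref{facts}(i).

For $q\in\Omega'$, the function $r=\ell/t=\sum_{k\in T}|ky-y|$ tends to zero along $q$. The limits $c_q(k)=\lim_q(ky-y)/r$ define a tangent action $(\bar q,\alpha_q)$, and (\ref{magnify}) holds along $q$. Put $b(q)=(\bar q,\alpha_q,0)$. This map is slow, by Lemma~\ref{slow}(i) for $u=(kx-x)_{k\in T}$. An element of $\Lambda$ fixes $b(q)$ only if $c_q(k)=0$, and then it lies in $K'_q$ by (\ref{small}).

Finally, replacing $q$ by $kq$ moves the centre of magnification from $y$ to $ky=y+rc_q(k)+o(r)$. It multiplies the scale by $\kappa=\lim_q\ell(kx)/\ell(x)$, which is positive and finite by (\ref{ell}). Hence $k\,b(q)=\beta(k,q)\,b(kq)$, where $\beta(k,q)v=\kappa v+c_q(k)$. Lemma~\ref{descent} applies to $\Omega'$.
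\end{proof}

\begin{Lemma}\label{limit}
Assume \textup{(ii)}. The intersection of a decreasing sequence of co-amenable convex fields is co-amenable.
\end{Lemma}

\begin{proof}
Fix $\epsilon>0$ and let $F$ be the finite set given by (ii). Consider the pairs $(M,\lambda)$ in which $M\le\Gamma$ and $\lambda\colon\Gamma/M\to\Prob(F)$ has defect at most $\epsilon$ everywhere. If we regard $\lambda$ as a function on $\Gamma$, these pairs form a closed subset of the compact metrizable space $\{0,1\}^\Gamma\times\Prob(F)^\Gamma$. So the subgroups that occur form a closed set $\mathcal M$, over which there is a Borel section $M\mapsto\lambda^M$. This set contains $\Gamma$ and the stabilizer of every jet.

Let $K$ be a convex field. We show that $K_p\in\mathcal M$ for all $p$. We may assume that $K_p\ne\Gamma$. Let $T$ be a finite set that contains $e$ and is not contained in $K_p$. If $k\in T\cap K_p$ and $\gamma\in T\setminus K_p$, then $L_k=o(L_\gamma)$ along $p$. Hence $(\bar p,0)$ lies in the closure of the semianalytic set
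\[ \{(y,\eta):|ky-y|^2<\eta\,|\gamma y-y|^2\text{ for all }k\in T\cap K_p,\ \gamma\in T\setminus K_p\}. \]
Select an analytic curve $(y(\tau),\eta(\tau))$. Each function $\gamma y(\tau)-y(\tau)$, for $\gamma\in T\setminus K_p$, vanishes to finite order at $0$. Let $d\ge0$ be the largest of these orders. Each $ky(\tau)-y(\tau)$, for $k\in T\cap K_p$, vanishes to order greater than $d$. So the stabilizer of the $d$--jet of $y(\tau)$ meets $T$ exactly in $T\cap K_p$. As $\mathcal M$ is closed, $K_p\in\mathcal M$.

Given a slow weight $\mu$, we can therefore define another by
\[ \mu'_p=\sum_\gamma\mu_p(\gamma)\,\lambda^{K_{\gamma p}}(\gamma^{-1}),\qquad\text{so that}\qquad\mu'_{sp}=\sum_\gamma(\mu_{sp}s)(\gamma)\,\lambda^{K_{\gamma p}}(s\gamma^{-1}). \]
The measure $\lambda^{K_{\gamma p}}(s\gamma^{-1})$ depends on $\gamma$ only through $\gamma K_p$. The point $\gamma^{-1}K_{\gamma p}$ of $\Gamma/K_{\gamma p}$ has stabilizer $K_p$. It follows that $\Delta^K_{\mu'}\le\Delta^K_\mu+\epsilon$. So for any co-amenable convex field and any measure, some slow weight \emph{with values in $\Prob(F)$} has mean defect less than $2\epsilon$.

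Now let $K^n$ decrease to $K$, and let $m$ be a measure. For large $n$ we have $K^n_p\cap F^*=K_p\cap F^*$ outside a set of measure $\epsilon$. The weight just obtained for $K^n$ then has mean defect at most $(2+2|S|)\epsilon$ modulo $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
For $z\in J^dY$ let $y_z(\tau)$ be a point of $Y$ nearest to the value at $\tau$ of the Taylor polynomial of $z$, chosen in a Borel way. Then $\gamma y_z(\tau)=y_{\gamma z}(\tau)+O(\tau^{d+1})$. If $z\ne z'$, then $|y_z(\tau)-y_{z'}(\tau)|$ is at least a positive multiple of $\tau^d$ for small $\tau$. So the maps $x_n(z)=n^{d+1/2}(1,y_z(1/n))$ satisfy the hypotheses of Lemma~\ref{test}, and property A implies (i) and (ii).

Conversely, assume (i) and (ii). Define convex fields $K^\sigma$ for countable ordinals $\sigma$, starting from $K^0=\Gamma$, taking successors, and taking intersections at limit ordinals. All of them are co-amenable, by Lemmas~\ref{succ} and~\ref{limit}. Let $m$ be a measure on $\Omega$. For each $\gamma$, the function $\sigma\mapsto m\{p:\gamma\in K^\sigma_p\}$ is non-increasing, so it is constant from some countable ordinal on. Since $\Gamma$ is countable, there is $\sigma$ with $K^{\sigma+1}=K^\sigma$ almost everywhere. By Lemma~\ref{noeth}, $K^\sigma=H$ almost everywhere. Thus $H$ is co-amenable, and Proposition~\ref{suff} completes the proof.
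\end{proof}

\begin{Cor}\label{alg}
Let $\Gamma$ act by projective transformations on a closed analytic submanifold $Y\subseteq\RP^n$. Then $\cone_\Gamma Y$ has property A if and only if every $J^dY$ is orbit amenable.
\end{Cor}

\begin{proof}
If the matrix $A$ represents $\gamma$ and the unit vector $v$ represents $y$, then $\ell_\gamma\asymp t|Av\wedge v|$. So for a convex field $K$, the group $K_p$ consists of those $\gamma$ whose matrices lie in the linear space
\[ \{A:t|Av\wedge v|=O(L_k)\text{ along $p$, for some }k\in K_p\}. \]
By counting dimensions and using Lemma~\ref{noeth}, we get $K^\sigma=H$ for $\sigma=(n+1)^2$. Lemma~\ref{limit} is therefore not needed.
\end{proof}

\begin{Rmk}
We do not know whether (i) implies (ii) for every analytic action.
\end{Rmk}

\section{Orbit amenable examples without property A}

The idea of the examples is to perturb a non-amenable action, on a very small scale, so that it becomes amenable. The orbits see the perturbation, but some levels of the cone do not.

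By a theorem of Margulis \cite{Mar}, there is a discrete free subgroup of $SO(2,1)$ with a properly discontinuous affine action $w\mapsto\gamma w+u(\gamma)$ on $\R^3$. Passing to a subgroup, we obtain such a group $\Gamma$ of rank three. For $a\in\R$ let it act on $\RP^3$ by
\[ \alpha_a(\gamma)[w:c]=[\gamma w+ac\,u(\gamma):c]. \]
The action $\alpha_0$ fixes the origin $[0:1]$. The action $\alpha_1$ is amenable. Indeed, it is proper on $\R^3$, and the plane at infinity consists of three $SO(2,1)$--orbits with amenable isotropy groups. A discrete subgroup acts amenably on each such orbit \cite[Section 2.2]{AR}, so Proposition~\ref{facts}(ii) applies.

We shall use the following observation. Suppose that a standard Borel $\Gamma$--space is partitioned into finitely many invariant Borel sets. Suppose that on each of them $\Gamma$ acts through a quotient group, and that there is an equivariant Borel map to a compact space on which this quotient acts amenably. (A set of fixed points qualifies, with the trivial quotient.) Pulling back gives weights of uniformly small defect. So the space is orbit amenable, and its orbits have property A uniformly.

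\begin{Thm}\label{conj}
The free group of rank three has two topologically conjugate real-analytic actions on $Y=S^3\times\RP^9$ such that the warped cone of the first has property A, while that of the second does not embed coarsely in Hilbert space.
\end{Thm}

\begin{proof}
Choose $\rho\colon\Gamma\to SO(3)$ with a spectral gap on the functions of mean zero in $L^2(S^2)$; see \cite{LPS}. Write the points of $S^3$ as $(\xi,\zeta)\in\R^3\times\R$. Write those of $\RP^9$ as $[w:c]$, where $w$ is a $3\times3$ matrix. For $j=0,1$ define an analytic action by
\[ \gamma(\xi,\zeta,[w:c])=\Bigl(\rho(\gamma)\xi,\ \zeta,\ \bigl[(\gamma w+c|\xi|^{2j}u(\gamma)\xi^{\mathsf T})\rho(\gamma)^{-1}:c\bigr]\Bigr). \]
The homeomorphism $(\xi,\zeta)\mapsto(|\xi|^2\xi,\ \zeta\sqrt{1+|\xi|^2+|\xi|^4})$ of $S^3$, together with the identity of $\RP^9$, carries the action with $j=1$ to the action with $j=0$.

Let $j=0$. The $4\times3$ matrix $M$ obtained by placing the row $c\,\xi^{\mathsf T}$ below $w$ transforms linearly:
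\[ M\mapsto\begin{pmatrix}\gamma&u(\gamma)\\0&1\end{pmatrix}M\rho(\gamma)^{-1}. \]
Let $B$ be the projective space of $4\times3$ matrices, with this action. Send $[M]\in B$ to the image of the uniform measure on $S^2$ under $v\mapsto[Mv]$. This is a map $B\to\Prob(\RP^3)$ which is equivariant for $\alpha_1$, and weak-$*$ continuous by dominated convergence. Integrating the maps that witness the amenability of $\alpha_1$ shows that the action on $B$ is amenable.

The matrix $M$ vanishes only at the two fixed points $(0,\pm1,[0:1])$. Near each of them, with $c=1$, it is a coordinate system. To a jet whose base point is not one of these two, assign $[M]$ at the base point. To a nonconstant jet based at one of them, assign the class of the first nonzero Taylor coefficient of $M$. This maps all jets, apart from some fixed ones, equivariantly to $B$. By the observation above and Theorem~\ref{analytic}, the warped cone has property A.

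Let $j=1$. We adapt the spectral gap argument of Nowak and Sawicki \cite{NS}. For small $r>0$ and $v\in S^2$, let $x_r(v)$ be the point of $X$ at height $t=r^{-3}$ over $(rv,\sqrt{1-r^2},[0:1])$. There is a constant $C$, independent of $r$, such that
\[ |sx_r(v)-x_r(\rho(s)v)|\le C\quad(s\in S),\qquad|v-v'|\le Cr^2|x_r(v)-x_r(v')|. \]
Suppose that $\Phi$ is a coarse embedding of the warped cone in Hilbert space. We may take it to be Borel. For $f=\Phi\circ x_r$, the first inequality bounds $\|f(\rho(s)v)-f(v)\|$ independently of $r$. The spectral gap then bounds $\int\|f-\int f\|^2$ independently of $r$. So $x_r$ maps at least half of $S^2$, by measure, into a warped ball whose radius does not depend on $r$. By (\ref{balls}) and the second inequality, half of $S^2$ is covered by a fixed number of sets of diameter $O(r^2)$. This is impossible for small $r$.
\end{proof}

In the second of these actions $Y$ is orbit amenable, and its orbits have property A uniformly, because both properties are invariant under conjugacy. Thus Theorem~\ref{pp} does not extend to analytic actions. We finish with the limitations of Theorem~\ref{analytic}.

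\begin{Prop}
For each $d$ there is an analytic action that satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{analytic} for jets of order at most $d$, and whose warped cone does not have property A. There is a $C^\infty$ action that satisfies \textup{(i)} and \textup{(ii)} in full, and whose warped cone does not have property A.
\end{Prop}

\begin{proof}
Map $\Gamma$ onto the group $\Z^2\rtimes SL_2(\Z)$ of affine maps of $\R^2$. Let $\alpha'_a$ be the action on $\RP^2$ obtained by multiplying the translation parts by $a$. Let $h\ge0$ be a smooth function on $S^1$ that vanishes only at $\theta=0$. For the first assertion take $h=(1-\cos\theta)^{d+1}$, and for the second take $h$ flat at $0$. Let $\Gamma$ act on $Y=S^1\times\RP^2\times\RP^3$ by
\[ \gamma(\theta,v,w)=\bigl(\theta,\ \alpha'_{h(\theta)}(\gamma)v,\ \alpha_{h(\theta)^2}(\gamma)w\bigr). \]

We partition the jets in question into four sets. The jets based at $\theta\ne0$ map equivariantly to $(\RP^3,\alpha_1)$, by applying $[w:c]\mapsto[w:h(\theta)^2c]$ to the last coordinate of the base point. The jets based at $\theta=0$ transform as they would if $h$ were identically zero. If the third component of such a jet is not the constant jet at the origin, then its base point or its first nonzero Taylor coefficient determines a line through the origin. This is a point at infinity of $(\RP^3,\alpha_1)$. On the remaining jets $\Gamma$ acts through $SL_2(\Z)$. If the second component is not the constant jet at the origin, it determines in the same way a point of $\RP^1$, on which $SL_2(\Z)$ acts amenably. All other jets are fixed. By the observation above, (i) and (ii) hold for the jets considered.

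Choose nonzero $\theta_n\to0$ and put $h_n=h(\theta_n)$. For $v\in\R^2$ let $x_n(v)$ be the point of $X$ at height $h_n^{-3/2}$ over $(\theta_n,[h_nv:1],[0:1])$. These maps satisfy the hypotheses on $x_n$ in Lemma~\ref{test}, for the affine action of $\Z^2\rtimes SL_2(\Z)$ on $Z=\R^2$. The restriction of this orbit relation to $[0,1)^2$ is the orbit relation of $SL_2(\Z)$ on the torus. That relation is not amenable, since the action is essentially free and preserves a probability measure, and the group is not amenable. So the warped cone does not have property A.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AEG} S Adams, G\,A Elliott, T Giordano, \emph{Amenable actions of groups}, Trans. Amer. Math. Soc. 344 (1994) 803--822

\bibitem{AR} C Anantharaman-Delaroche, J Renault, \emph{Amenable groupoids}, Monographies de L'Enseignement Math\'ematique 36 (2000)

\bibitem{BNSWW} J Brodzki, G\,A Niblo, J \v Spakula, R Willett, N Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013) 583--603

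\bibitem{CFW} A Connes, J Feldman, B Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981) 431--450

\bibitem{Elek} G Elek, \emph{Uniform hyperfiniteness}, arXiv:2008.10595

\bibitem{Ham} U Hamenst\"adt, \emph{Geometry of the mapping class groups I: Boundary amenability}, Invent. Math. 175 (2009) 545--609

\bibitem{KM} A\,S Kechris, B\,D Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics 1852, Springer (2004)

\bibitem{Kida} Y Kida, \emph{The mapping class group from the viewpoint of measure equivalence theory}, Mem. Amer. Math. Soc. 196 (2008)

\bibitem{Loj} S {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes (1965)

\bibitem{LPS} A Lubotzky, R Phillips, P Sarnak, \emph{Hecke operators and distributing points on the sphere I}, Comm. Pure Appl. Math. 39 (1986) S149--S186

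\bibitem{Mar} G\,A Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR 272 (1983) 785--788

\bibitem{Mor} C\,B Morrey, \emph{The analytic embedding of abstract real-analytic manifolds}, Ann. of Math. 68 (1958) 159--201

\bibitem{NS} P\,W Nowak, D Sawicki, \emph{Warped cones and spectral gaps}, Proc. Amer. Math. Soc. 145 (2017) 817--823

\bibitem{PH} R\,C Penner, J\,L Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton University Press (1992)

\bibitem{Roe} J Roe, \emph{Warped cones and property A}, Geom. Topol. 9 (2005) 163--178

\bibitem{Saw1} D Sawicki, \emph{Warped cones over profinite completions}, J. Topol. Anal. 10 (2018), arXiv:1509.04669

\bibitem{Saw2} D Sawicki, \emph{Warped cones, (non-)rigidity, and piecewise properties}, with an appendix by D Kielak and D Sawicki, Proc. London Math. Soc. 118 (2019), arXiv:1707.02960

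\bibitem{SW} D Sawicki, J Wu, \emph{Straightening warped cones}, J. Topol. Anal. 13 (2021), arXiv:1705.06725

\bibitem{Zim} R\,J Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser (1984)

\end{thebibliography}

\end{document}
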